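\documentclass[aps,prl,twocolumn,floatfix]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\tb}{\bar t}
\DeclareMathOperator{\ber}{ber}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\allowdisplaybreaks[4]

\begin{document}

\title{Exact cancellation of nuclear effects in neutrino disappearance
using arrival times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nuclear effects can bias the atmospheric oscillation parameters even
when an ideal near detector is available. We show that the bias can be
removed exactly if this detector also records the delay of each event
with respect to the proton bunch. For a pion-decay beam we construct a
weight, depending only on the delay, which turns the near events into
an unbiased prediction of the far $\nu_\mu$ spectrum. The flux, cross
sections, migration matrices and common detector response may all be
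unknown. For a long decay region the weight is unique, is given by a
Kelvin function, and can be corrected exactly for time resolution. For
a pipe of any length exact weights exist if the pions are collimated
or, on axis, have a known angular profile. Gaussian time smearing then
leaves a computable bias which can be made arbitrarily small. With
growing near-detector statistics the sensitivity approaches the one
obtained with a perfect nuclear model. The method requires short
bunches and a time origin known to a few picoseconds.
\end{abstract}

\maketitle

The coming long-baseline experiments will collect enough events for
systematic errors to limit their precision. Oscillations depend on the
true neutrino energy, whereas a detector sees only part of the products
of a collision with a nucleus. The relation between the two is usually
taken from a nuclear model, and the error of that model is hard to
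quantify, see Ref.~\cite{Dolan} for a recent review. It is therefore
important to know under which conditions an experiment can do without
such a model.

Coloma and Huber~\cite{CH} studied $\nu_\mu$ disappearance with an
ideal near detector. They found that neglecting 30\% of the migration
due to nuclear effects shifts $\theta_{23}$ by $1\,\sigma$ while the
fit remains acceptable, and concluded that an independently verified
nuclear model is required. Biases were later found for calorimetric
detectors~\cite{Ankowski}, also after tuning the model to near-detector
data~\cite{Coyle}. The leading remedy is PRISM~\cite{nuPRISM,DUNEND},
in which data taken at many off-axis angles are combined so as to
approximate the oscillated flux. Its coefficients solve an ill-posed
problem and depend on a flux model~\cite{LENS}. Structure functions
learned from near-detector data have passed closure tests, assuming a
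known flux~\cite{Hackett}. Tagged beams would give the energy of each
neutrino, but need a dedicated facility~\cite{nuSCOPE}. Closest to our
work is the stroboscopic proposal of Angelico {\it et
al.}~\cite{Angelico}, who showed that with short proton bunches
different slices in arrival time have different spectra. It has been
suggested to use these slices in oscillation analyses, and to fit them
to the far spectrum as in PRISM~\cite{Frisch,Ganguly}. The idea of
using timing is due to these authors, whose studies rest on simulated
fluxes. In this work we show that timing allows an \emph{exact}
near-to-far extrapolation, from a single detector position and with
neither a nuclear model nor the neutrino spectrum as input. To our
knowledge no such relation has been given before. All our results are
analytical.

We adopt the ideal near detector of Ref.~\cite{CH}: it has the same
response as the far detector, and the unoscillated rates differ by a
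known factor $r$. Backgrounds are taken to be subtracted. Let $i$ label
bins in the reconstructed energy, or in any other leptonic or hadronic
observables. The expected numbers of near and far events are
\begin{equation}
N_i=\int d\rho_i(E)\,,\qquad F_i=r\int P(E)\,d\rho_i(E)\,,
\label{eq:rates}
\end{equation}
where $E$ is the true energy. Here $\rho_i$ is the product of flux,
cross section, efficiency and migration matrix, summed over all
processes. We allow it to be \emph{any} finite non-negative measure on
a bounded energy range which stays away from zero. For explicit
formulas we use
\begin{equation}
P=1-A\sin^2\frac{\Delta}{2}\,,\qquad
\Delta=\frac{\Delta m^2_{31}L}{2E}\,,
\label{eq:P}
\end{equation}
with $A=\sin^22\theta_{23}$. Numerical values refer to $A=1$,
$\Delta m^2_{31}=2.45\times10^{-3}\,\mathrm{eV}^2$ and $L=295$~km. The
oscillation dip, $\Delta=\pi$, is then at $E=0.583$~GeV.

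The spectra in Eq.~\ref{eq:rates} alone cannot exclude a bias. Let
$s_i$ be the average of $\sin^2(\Delta/2)$ in bin $i$ according to some
model $\rho_i$. Take $0<\epsilon<1$ and an energy $E_h$ in the tail of
the flux at which this function has a value $s_h<(1-\epsilon)s_i$ for
all fitted bins. Suppose that the true response is
\begin{equation}
\rho_i'=(1-\epsilon_i)\rho_i+\epsilon_iN_i\,\delta_{E_h}\,,\qquad
\epsilon_i=\frac{\epsilon\, s_i}{s_i-s_h}\,.
\label{eq:deg}
\end{equation}
This preserves $N_i$ and replaces $s_i$ by $(1-\epsilon)s_i$. The wrong
model therefore fits both detectors with $\chi^2=0$, at any exposure,
and returns $(1-\epsilon)A$ in place of $A$. At maximal mixing,
$\epsilon=1\%$ moves $\theta_{23}$ by
$\frac12\arcsin\sqrt\epsilon=2.9^\circ$.

Let us now add the arrival time, and set $c=1$. A pion of energy
$E_\pi$ and momentum $\mathbf p$ leaves the target, flies in a straight
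line and decays after a proper time $\tau$. Its neutrino reaches a
distant detector in the direction $\mathbf n$ with a delay
$t=\tau(E_\pi-\mathbf n\cdot\mathbf p)/m_\pi$ relative to a light
signal from the target. Two-body kinematics gives
$E\,(E_\pi-\mathbf n\cdot\mathbf p)=m_\pi E_*$, where $E_*=29.8$~MeV is
the neutrino energy in the pion rest frame. Hence
\begin{equation}
t=\frac{E_*}{E}\,\tau\,,\qquad
\tb\equiv\frac{E_*\tau_\pi}{E}=\frac{0.776\ \mathrm{GeV\,ns}}{E}\,,
\label{eq:doppler}
\end{equation}
where $\tau_\pi$ is the pion lifetime. This is the Doppler effect,
familiar from the shape of the neutrino wave packet in pion
decay~\cite{Minakata}. The momentum and direction of the pion have
dropped out, and $\tb$ is proportional to the oscillation phase:
\begin{equation}
\Delta=b\,\tb\,,\qquad b=\frac{\Delta m^2_{31}L}{2E_*\tau_\pi}\,.
\end{equation}
At the dip $\tb=1.33$~ns.

We denote by $\av{\cdot}$ the average over the delays of neutrinos of
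energy $E$, and call a weight $w(t)$ \emph{exact} if
\begin{equation}
\av{w}=P(E)\quad\text{for all energies in the beam.}
\label{eq:exact}
\end{equation}
Its variance is $V=\av{w^2}-P^2$. The prediction for the far detector
is a sum over the near events in the same bin,
\begin{equation}
\hat F_i=r\sum_{a\in i}w(t_a)\,.
\label{eq:est}
\end{equation}
The interaction of a neutrino of given energy does not depend on when
it arrives. At fixed $E$ the delay is thus independent of the bin in
which the event ends up. Since the events form a Poisson process,
$\hat F_i$ has mean $r\int\av{w}\,d\rho_i$ and variance
$r^2\int\av{w^2}\,d\rho_i$. \emph{For an exact weight the mean of
$\hat F_i$ equals $F_i$, whatever $\rho_i$ is.}

In a fit one computes a weight $w_\theta$ for each trial value $\theta$
of the oscillation parameters, and compares $\hat F_i(\theta)$ with the
observed far counts $n_i$. If $\theta_0$ is the true value, the
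residual has mean $F_i(\theta_0)-F_i(\theta)$, where both terms contain
the true $\rho_i$. Its variance is $F_i(\theta_0)(1+\eta_i)$ with
\begin{equation}
\eta_i=r\,\frac{\int\av{w_\theta^2}\,d\rho_i}
{\int P_{\theta_0}\,d\rho_i}\,,
\label{eq:eta}
\end{equation}
and is estimated without bias by $n_i+r^2\sum_a w_\theta(t_a)^2$.
Different bins are independent. The Gaussian $\chi^2$ for data equal to
their expectation is therefore
\begin{equation}
\chi^2(\theta)=\sum_i
\frac{[F_i(\theta_0)-F_i(\theta)]^2}{F_i(\theta_0)(1+\eta_i)}\,.
\label{eq:chi}
\end{equation}
It vanishes at the true point. For $\eta_i=0$ it is the $\chi^2$ of an
analysis in which both nuclear effects and flux are perfectly known,
and in general it is smaller by at most a factor $1+\max_i\eta_i$. If
$V$ is bounded on the energy range, this factor tends to one as
$r\to0$.

It remains to solve Eq.~\ref{eq:exact} with bounded variance. This is a
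problem of unbiased estimation, and for the closed forms we use
classical methods for scale and truncation
parameters~\cite{Tate,Abbey}, see Ref.~\cite{Zhang} for related work on
mixtures. For the moment the delay is measured perfectly. There are two
limiting cases:
\begin{enumerate}
\item the decay region is \emph{long}, so that all pions decay. Then
$t$ is exponentially distributed with mean $\tb$, for any distribution
of pion momenta and directions, and
\begin{equation}
w(t)=1-\frac A2+\frac A2\,\ber\!\big(2\sqrt{bt}\,\big)\,,
\label{eq:kelvin}
\end{equation}
where $\ber(2\sqrt y)=\sum_k(-1)^ky^{2k}/[(2k)!]^2$ is the Kelvin
function;
\item the decay region is \emph{short}, with a length $\ell$ much below
the decay length, and the pions move towards the detector. Then $t$ is
uniform up to $T=2\ell E_*^2/E^2$, for $E\gg E_*$, and
\begin{equation}
w(t)=1-A\Big(\sin^2\frac\psi2+\frac\psi4\sin\psi\Big)\,,
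\label{eq:short}
\end{equation}
where $\psi=\Delta\sqrt{t/T}$ does not depend on $E$.
\end{enumerate}

We derive the first case for any number of flavors and any matter
profile. The Hamiltonian is linear in $\tb$, up to an
energy-independent potential. Its Dyson series shows that the
amplitudes, and hence $P$, extend to entire functions of exponential
type in $\tb$. By Cauchy's estimate $P=\sum_np_n\tb^{\,n}$ with
$|p_n|\le CB^n/n!$ for some constants $B$ and $C$. Define
\begin{equation}
w(t)=\sum_n p_n\frac{t^n}{n!}\,.
\label{eq:borel}
\end{equation}
Using $(n+k)!\ge n!\,k!$, its derivatives obey
\begin{equation}
|w^{(k)}(t)|\le C\,\frac{B^k}{k!}\,e^{2\sqrt{B|t|}}\,,
\label{eq:growth}
\end{equation}
and so do the corresponding series of absolute values. We may therefore
average term by term, and $\av{t^n}=n!\,\tb^{\,n}$ gives
Eq.~\ref{eq:exact}. For the probability in Eq.~\ref{eq:P} the result is
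Eq.~\ref{eq:kelvin}.

The variance follows from an expansion in the Laguerre polynomials
$L_j(t/\tb)$, which are orthonormal and complete for the exponential
distribution. From
$\int_0^\infty e^{-s}s^nL_j(s)\,ds=(-1)^jn!\binom nj$, the $j$-th
coefficient of $w$ is $(-\tb)^jP^{(j)}(\tb)/j!$. Parseval's identity
gives
\begin{equation}
\av{w^2}=\sum_{j\ge0}
\Big|\frac{\tb^{\,j}}{j!}\frac{d^jP}{d\tb^{\,j}}\Big|^2\,.
\label{eq:parseval}
\end{equation}
For Eq.~\ref{eq:P} the sum yields Bessel functions,
\begin{equation}
V=\frac{A^2}{8}\big[I_0(2\Delta)+J_0(2\Delta)\cos2\Delta
-2\cos^2\Delta\big]\,.
\label{eq:Vlong}
\end{equation}
Thus $V=10.7$ at the dip. At $\Delta=3\pi$ it is about $2\times10^6$,
so a long region is useful only around the first dip and at higher
energies.

No unbiased method can do better, because \emph{in this case
Eq.~\ref{eq:est} is the only function of the near data with mean $F_i$
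for all $\rho$}. Indeed, let $D$ be the difference of two such
functions. Take $\rho$ to consist of $n$ point masses $c_1,\dots,c_n$,
placed in arbitrary bins at arbitrary energies. The mean of $D$,
multiplied by $e^{\sum c_a}$, is a power series in the $c_a$ which
vanishes identically. Up to a positive factor, its coefficient of
$c_1\cdots c_n$ is the Laplace transform of $D$ in the $n$ delays of an
$n$-event sample, evaluated at $(1/\tb_1,\dots,1/\tb_n)$. This
transform vanishes on an open set, and so $D=0$ almost everywhere.

In the second case Eq.~\ref{eq:exact} reads $\int_0^Tw\,dt=TP$. Its
solution is $w=d(TP)/dT$ at $T=t$, which is Eq.~\ref{eq:short}. With
$P$ regarded as a function of $T$, the identity
$(P+tP')^2=(tP^2)'+(tP')^2$ gives
\begin{equation}
V=\frac{A^2}{8\Delta^2}\int_0^\Delta\psi^3\sin^2\psi\,d\psi\,.
\end{equation}
At the dips this equals $A^2(\Delta^2-3)/64$, that is, $0.11$ at the
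first and $1.34$ at the second. The sharp end of the delay distribution
makes a short pipe statistically much more favorable.

Actual decay pipes are comparable to the decay length, and so we need a
result which covers any $\ell$. Label the neutrinos by their largest
possible delay $T$, with $0<T_1\le T\le T_2$. Suppose that, on a
slightly larger range $[T_0,T_3]$, the energy is a smooth function of
$T$ and the density of delays is proportional to
\begin{equation}
K(T,t)=(T-t)^nK_0(T,t)\,,\qquad 0\le t\le T\,.
\label{eq:kernel}
\end{equation}
Here $n\ge0$ is an integer, $K_0$ is smooth and $K_0(T,T)>0$.
\emph{Then, for any smooth $P$, there is a smooth weight of compact
support which is exact for every $T$ in $[T_1,T_2]$.}

To see this, let $H(T)$ be a smooth function which equals
$P\int_0^TK\,dt$ for $T\ge T_1$ and vanishes near $T_0$. We set $w=0$
below $T_0$ and require $\int_{T_0}^TKw\,dt=H$. Differentiating $n+1$
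times, we obtain
\begin{equation}
n!\,K_0(T,T)\,w(T)+\int_{T_0}^T\!\partial_T^{\,n+1}K\;w\,dt=H^{(n+1)}.
\label{eq:volterra}
\end{equation}
This is a Volterra equation of the second kind. If $M$ bounds its
kernel after division by $n!K_0(T,T)$, the $j$-th iterate of the
integral operator has norm at most $M^j(T_3-T_0)^j/j!$. The iterative
solution therefore converges uniformly. It vanishes near $T_0$, and it
is smooth because the integral in Eq.~\ref{eq:volterra} has one more
derivative than $w$. Integrating back from $T_0$ gives the required
equation. Finally we cut $w$ off smoothly between $T_2$ and $T_3$,
where no delays occur.

Two kinds of beam have the form of Eq.~\ref{eq:kernel}. The first is a
collimated pion beam with an \emph{arbitrary} spectrum on a closed
interval of positive momenta, seen at any off-axis angle $\vartheta$.
Here $T=\ell(1/\beta-\cos\vartheta)$ is strictly monotonic in the pion
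velocity $\beta$, and $K=e^{-t/\tb}$. The weight is exact for each pion
momentum separately, and the only beam parameters it needs are $\ell$
and $\vartheta$. On axis the near detector may even sit at a finite
distance $d>\ell$, which removes one idealization of Ref.~\cite{CH}.
Then $K$ acquires the factor $(1-\ell t/Td)^{-2}$, while $H$ is still
computed without it.

The second is an on-axis beam with a spread in transverse momentum,
absorbed at the end of the pipe. Let $x=E_*/E<1$ and
$u=p_T^2/m_\pi^2$. From $E_\pi-p_z=m_\pi x$ and
$E_\pi+p_z=m_\pi(1+u)/x$, a pion reaches the absorber with the delay
\begin{equation}
T_u=\ell\,\frac{E_\pi-p_z}{p_z}=\frac{2\ell x^2}{1+u-x^2}\,,
\end{equation}
whose largest value $T$ occurs at $u=0$. Let $Q(u|E)$ be the cumulative
distribution of $u$ at fixed $E$ in the absence of the absorber. Then
\begin{equation}
K=e^{-t/\tb}\;Q\big((1-x^2)(T-t)/t\,\big|\,E\big)\,.
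\end{equation}
If the density of $u$ is smooth in both variables, has bounded support
and is positive at $u=0$, this is Eq.~\ref{eq:kernel} with $n=1$. The
weight now needs the angular profile $Q$, but still not the neutrino
spectrum.

Some knowledge of the profile is unavoidable in a finite pipe. If $E$
and $u$ are both free, the pairs $(\tb,T_u)$ fill an open set.
Differentiating $\int_0^{T_u}(w-P)e^{-t/\tb}dt=0$ with respect to $T_u$
then gives $w(T_u)=P(E)$ almost everywhere on this set, which is
impossible for an oscillating $P$. The error made by ignoring the
spread is easily bounded, however. The density of $t$ decreases, so
cutting it at $T_u$ removes a probability of at most
$1-T_u/T\simeq u/(1+u)$. The mean weight changes by at most this amount
times $\max w-\min w$.

For a collimated on-axis beam with $E\gg E_*$ we can also bound the
variance at finite $\ell$. Let $z=T/\tb=2\ell E_*/(\tau_\pi E)$ be the
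length of the pipe in decay lengths, and use
$\zeta=\sqrt{2\ell t}/\tau_\pi$ as the argument of $w$. Its density is
proportional to $\zeta e^{-\zeta^2/z}$ on $[0,z]$. Differentiating
Eq.~\ref{eq:exact} as before gives
\begin{equation}
w(z)+\!\int_0^z\!\frac{\zeta^3}{z^3}e^{z-\zeta^2/z}w\,d\zeta
=\frac{e^z}{2z}\big[z(1-e^{-z})P\big]',
\end{equation}
where primes now denote $d/dz$. The kernel and the right-hand side
remain bounded as $z\to0$. Iteration thus yields a continuous weight
which is exact for all $z$, with no need for a cutoff.

Put $U=\zeta^2/z^2$ and $h=2/(e^z-1)$. Any continuous function $f$
satisfies $\av{f}'=h[f(z)-\av{f}]+\Cov(f,U)$. Applied to $w$ and $w^2$
this gives
\begin{align}
P'&=h[w(z)-P]+\Cov(w,U)\,,\nonumber\\
V'&=h[w(z)-P]^2-hV+\Cov\big((w-P)^2,U\big)\,.\nonumber
\end{align}
The variable $U$ has a truncated exponential distribution on $[0,1]$,
with $\av{U}=1/z-h/2$ and
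$\Var U=z^{-2}-[2\sinh(z/2)]^{-2}\le1/12$. The last covariance is
therefore at most $(1-\av{U})V$. The first equation and the
Cauchy--Schwarz inequality imply
$h[w(z)-P]^2\le(e^z-1)(P'^2+V/12)$. Hence
\begin{equation}
V'\le(e^z-1)P'^2+\Big[\frac{e^z-1}{12}+1-\frac1z-\frac h2\Big]V\,.
\nonumber
\end{equation}
With $g=(e^z-1-z)/12$ and $\mu=z(1-e^{-z})e^{-z-g}$, it follows that
$(\mu V)'\le z(1-e^{-z})^2P'^2$. We integrate from zero and bound
$1-e^{-z}$ by its value at the upper limit:
\begin{equation}
V\le\frac{e^z-1}{z}\,e^{g}\int_0^z y\,P'(y)^2\,dy\,.
\label{eq:Vpipe}
\end{equation}
At the dip the integral equals $A^2\pi^2/16$. A 100~m pipe has $z=1.31$
there, and so $V<1.5$.

We turn to the bunch length and the detector resolution. They replace
$t$ by $t+\xi$. We assume that each event can be assigned to its bunch,
and that $\xi$ has a known distribution, independent of the other
properties of the event. It suffices to find a function $\tilde w$ such
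that the average of $\tilde w(t+\xi)$ over $\xi$ is $w(t)$. Suppose
that the moment generating function $m(s)=\sum_jm_js^j$ of $\xi$ is
finite near $s=0$, and write $1/m(s)=\sum_kd_ks^k$. For both limiting
cases the solution is
\begin{equation}
\tilde w(t)=\sum_kd_k\,w^{(k)}(t)\,.
\label{eq:deconv}
\end{equation}
Indeed, the Taylor coefficients of Eq.~\ref{eq:short} obey the same
type of bound as those of Eq.~\ref{eq:borel}, so Eq.~\ref{eq:growth}
holds for both. The $|d_k|$, and the absolute moments of $\xi$ divided
by $j!$, grow at most geometrically. The Taylor expansion in $\xi$ can
thus be averaged and rearranged, and gives
$\sum_{j,k}m_jd_kw^{(j+k)}=w$. The variance is finite by
Eq.~\ref{eq:growth}. \emph{In both limits the cancellation therefore
remains exact for Gaussian smearing of any width $\sigma$.}

The cost of this smearing follows from the expansion in Hermite
polynomials of $\xi$,
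\begin{equation}
\av{\tilde w^2}=\sum_{k\ge0}\frac{\sigma^{2k}}{k!}
\av{(w^{(k)})^2}\,.
\end{equation}
For Eq.~\ref{eq:kelvin} and $k\ge1$, the mean of $w^{(k)}$ is the real
part of
\begin{equation}
\frac A2\,\frac{(ib)^k}{(k-1)!}\int_0^1(1-v)^{k-1}e^{ibv\tb}\,dv\,.
\nonumber
\end{equation}
Its $j$-th derivative in $\tb$ is at most
$\frac A2 b^{j+k}j!/(j+k)!$ in modulus. Applying Eq.~\ref{eq:parseval}
to $w^{(k)}$ then gives
$\av{(w^{(k)})^2}\le A^2I_0(2\Delta)/(4\tb^{\,2k})$, and so
\begin{equation}
\tilde V\le V+\frac{A^2}{4}\big(e^{\sigma^2/\tb^{\,2}}-1\big)
I_0(2\Delta)\,.
\end{equation}
For the 250~ps bunch width and 100~ps resolution considered in
Ref.~\cite{Angelico}, $\tilde V<12$ at the dip. Even for $\sigma=1$~ns
one has $\tilde V<28$. As an illustration, 1~kt at 1~km and 22.5~kt at
295~km correspond to $r=2.6\times10^{-4}$. A bin with a mean survival
probability of $0.1$ and a mean squared weight of 12 then has
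$\eta_i=0.03$. Its statistical error is less than 2\% above the one
obtained with a perfect nuclear model.

For a general pipe we write the smooth weight of Eq.~\ref{eq:volterra}
as $w=\int\hat w(q)e^{iqt}dq$, where $\hat w$ falls faster than any
power, and take
\begin{equation}
\tilde w(t)=\int_{-\Omega}^{\Omega}
\frac{\hat w(q)}{\av{e^{iq\xi}}}\,e^{iqt}\,dq\,.
\end{equation}
If $|\av{e^{iq\xi}}|$ is bounded below by an inverse power of $1+|q|$,
the choice $\Omega=\infty$ gives a bounded exact weight. For Gaussian
smearing we do not obtain exactness. Instead $\av{\tilde w}$ differs
from $P$ by at most $\int_{|q|>\Omega}|\hat w|\,dq$, while
$|\tilde w|\le e^{\sigma^2\Omega^2/2}\int|\hat w|\,dq$. For $N$ near
events and $\sigma^2\Omega^2=\frac12\ln N$, both the bias and the
variance of $\hat F_i/rN$ tend to zero, uniformly in the nuclear model.

Real beams depart from these assumptions. For any weight, and any
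actual distribution of delays, the bias of $\hat F_i$ is at most
\begin{equation}
rN_i\,\sup_E\big|\av{w}-P(E)\big|\,,
\label{eq:robust}
\end{equation}
which can be evaluated without nuclear input. One such departure is the
kaon component. Two-body kaon decays obey Eq.~\ref{eq:doppler} with
$\tb$ larger by a factor $\kappa=3.76$. In a long decay region they
receive the mean weight $P(E/\kappa)$, so ignoring them shifts
$\hat F_i/rN_i$ by at most their share of the bin. A known continuous
kaon fraction $f(E)<1$ can be corrected for. One needs a function $G$
with
\begin{equation}
(1-f)\,G(\tb)+f\,G(\kappa\tb)=P\,.
\end{equation}
Above the largest $\tb$ in the beam, set $G$ equal to the value of $P$
at that endpoint. The equation then defines a continuous $G$ at smaller
$\tb$ in finitely many steps. Approximating $G$ uniformly by a
polynomial, and using Eq.~\ref{eq:borel}, makes Eq.~\ref{eq:robust} as
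small as desired.

The most demanding requirement concerns the origin of time. In a long
region, integration by parts gives $\av{dw/dt}=(P-1)/\tb$. To first
order, an unnoticed offset $\delta$ thus multiplies the predicted
oscillation amplitude by $1+\delta/\tb$, which is 1\% for 13~ps at the
dip. The \emph{mean} of $\xi$ must be known to a few picoseconds if
this error is to stay well below the example of Eq.~\ref{eq:deg}. We
have not assessed whether such a calibration is feasible. Nor have we
evaluated Eq.~\ref{eq:robust} for delays inside the horns, losses on
the walls or neutrinos from muon decay, since this requires a beam
simulation. Differences between the two detectors are not removed by
the method.

Our results show that, for a pion beam with a known time structure, the
ideal near detector of Ref.~\cite{CH} is sufficient to remove the
nuclear bias on $\theta_{23}$ and $\Delta m^2_{31}$. The pion lifetime
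supplies the energy scale which otherwise has to come from a nuclear
model. In contrast to PRISM, one detector position is enough and the
neutrino spectrum need not be known. Since the bins are arbitrary, the
same holds for detectors which measure hadronic energy. The weights can
also be constructed for $P_{\mu e}$, but an appearance analysis needs
in addition the relation between the $\nu_e$ and $\nu_\mu$ responses.
This extension, and the study of a realistic beam line, are the natural
next steps.

\end{document}
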